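\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\thf}{$\mathbf3$-free}
\newcommand{\ttf}{$(\mathbf2{+}\mathbf2)$-free}
\newcommand{\thttf}{$\{\mathbf3,\mathbf2{+}\mathbf2\}$-free}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\tO}{\widetilde O}
\newcommand{\bX}{\bar X}
\newcommand{\bY}{\bar Y}
\newcommand{\dn}{^{\downarrow}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{\textbf{On the number of naturally labelled interval orders\\and of permutations avoiding 12--34}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a direct bijection between \thttf{} naturally labelled posets and permutations avoiding 12--34, and find their exponential generating function in closed form.
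Their number is asymptotic to $A(\log4)^{-n}\mu^{n^{1/3}}n^{-5/6}n!$ for explicit constants $A$ and $\mu$, which proves two conjectures of Bevan, Cheon and Kitaev.
We then remove the restriction on height.
The number of all \ttf{} naturally labelled posets on $[n]$ is shown to be $n!^2\pi^{-2n}\exp(c_1n^{1/2}-c_2n^{1/4})$, with explicit $c_1$ and $c_2$, up to a factor whose logarithm is bounded by a power of $\log n$.
\end{abstract}

\section{Introduction}

A poset on $[n]$ is \emph{naturally labelled} (NL) when every relation $i\prec j$ has $i<j$.
It is \emph{\thf} if its chains have at most two elements.
It is \emph{\ttf}, or an \emph{interval order}, if no four elements induce a disjoint union of two 2-element chains; equivalently, its strict downsets are totally ordered by inclusion (see~\cite{BMCDK}).
A permutation $\sigma$ \emph{avoids} 12--34 if there are no indices $i<j$ with $\sigma(i)<\sigma(i+1)<\sigma(j)<\sigma(j+1)$.
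Let $a_n$ be the number of such permutations of $[n]$, and let $b_n$ be the number of \ttf{} NL posets on $[n]$.
These are sequences A113226 and A367494 in~\cite{OEIS}.

Elizalde~\cite{Elizalde} bounded the generating function of $a_n$ from both sides.
The main theorem of Bevan, Cheon and Kitaev~\cite[Proposition~10]{BCK} is that $a_n$ also counts \thttf{} NL posets.
They observed that work of Ferraz de Andrade, Lundberg and Nagle~\cite{FLN} gives the lower bound $1/\log4$ for the growth rate of $a_n/n!$.
On the basis of 557 terms, they conjectured that this bound is sharp, and that $a_n\sim A(\log 4)^{-n}\mu^{n^{1/3}}n^\beta n!$ for some constants $A$, $\mu$ and $\beta$~\cite[Conjectures~13 and~14]{BCK}.
For $b_n$ we know of no earlier estimate beyond comparison with the numbers of unlabelled and labelled interval orders~\cite{BMCDK,BK}.
These two numbers differ by a factor of order~$n!$.

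In Section~\ref{sec2} we refine the theorem of~\cite{BCK} by a bijection that goes straight to the 12--34-avoiders and preserves a set-valued statistic.
The underlying decomposition gives
\[
\sum_{n\ge0}a_n\frac{z^n}{n!}\;=\;\exp\Big(\frac z2+\frac{\pi-3\arctan w}{w}\Big),\qquad w=\sqrt{4e^{-z}-1}.
\]
From this we prove both conjectures and determine the three constants (Theorem~\ref{thmA}).

Section~\ref{sec3} treats \ttf{} NL posets of unrestricted height.
We encode them as weighted walks and prove matching upper and lower bounds, obtaining (Theorem~\ref{thmB})
\[
b_n\;=\;\frac{n!^2}{\pi^{2n}}\,\exp\Big(\frac{2\,\Gamma(1/4)}{\Gamma(3/4)}\,n^{1/2}-\frac{\pi^{1/4}\,\Gamma(1/8)}{\Gamma(5/8)}\,n^{1/4}+O\big((\log n)^{C}\big)\Big)
\]
for a constant $C$.
Section~\ref{sec4} gives a consequence for linear extensions and lists what remains open.

\section{\texorpdfstring{\thttf}{\{3, 2+2\}-free} naturally labelled posets}\label{sec2}

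We start from the description of these posets in the proof of~\cite[Proposition~7]{BCK}, with the indices reversed.
Let $D_1\supsetneq\dots\supsetneq D_k$ be the nonempty strict downsets of a \thttf{} poset, and let $D_{k+1}=\varnothing$.
Put $E_i=D_i\setminus D_{i+1}$, let $M_i$ be the set of elements with strict downset $D_i$, and let $I$ be the set of isolated elements.
The nonempty sets $E_1,M_1,\dots,E_k,M_k$ partition $[n]\setminus I$, and the elements of $E_i$ lie below those of $M_j$ exactly when $j\le i$.
Every such sequence of sets comes from a unique poset.
That poset is NL if and only if
\[
\max E_i\;<\;t_i:=\min(M_1\cup\dots\cup M_i)\qquad\text{for all }i.
\]
We call the distinct values among the $t_i$ the \emph{pivots}.
Thus a pivot is the smallest label lying above some element.

A \emph{component} with pivot $\tau$ is a sequence $(E_1,M_1,\dots,E_d,M_d)$ of disjoint nonempty sets, with $d\ge1$, such that
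\[
\max(E_1\cup\dots\cup E_d)\;<\;\tau\;=\;\min(M_1\cup\dots\cup M_d)\qquad\text{and}\qquad\tau\in M_1 .
\]
Cutting the sequence of a poset before each $E_i$ with $t_i\in M_i$ produces components with decreasing pivots.
Conversely, components on disjoint sets satisfy the NL condition when they are concatenated in decreasing order of pivot.
So \emph{a \thttf{} NL poset on $[n]$ is the same thing as a set $I\subseteq[n]$ together with a set of components partitioning $[n]\setminus I$.}

\subsection{Bijection with permutations avoiding 12--34}

A \emph{record} of a permutation is an ascent top that is smaller than all earlier ascent tops.
The idea of cutting a 12--34-avoider at its records is due to Elizalde~\cite[Section~5]{Elizalde}, and the pieces used for his lower bound are the words~\eqref{eqWord} below.
The additional observation needed for an exact count is that all the remaining letters behave as isolated elements.

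Write $S\dn$ for the elements of a set $S$ in decreasing order, and encode a component by the word
\begin{equation}\label{eqWord}
E_1\dn\;\tau\;(M_1\setminus\{\tau\})\dn\;E_2\dn M_2\dn\cdots E_d\dn M_d\dn .
\end{equation}
Suppose a poset has pivots $\tau_1>\dots>\tau_c$, with corresponding words $w_1,\dots,w_c$.
Let $\tau_0=n+1$ and $\tau_{c+1}=0$, and let $I_l$ be the set of isolated elements between $\tau_l$ and $\tau_{l-1}$.
Define $\Phi$ to map the poset to
\[
I_1\dn\,w_1\;I_2\dn\,w_2\;\cdots\;I_c\dn\,w_c\;I_{c+1}\dn .
\]
For example, the poset with components $(\{6\},\{7,9\},\{1,5\},\{8\})$ and $(\{2\},\{4\})$ and with $I=\{3\}$ is mapped to $679518243$.

\begin{prop}\label{propBij}
The map $\Phi$ is a bijection from the \thttf{} naturally labelled posets on $[n]$ to the permutations of $[n]$ avoiding \textup{12--34}.
The pivots of a poset are the records of its image.
\end{prop}

\begin{proof}
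Each $w_l$ is preceded and followed by a descent or by an end of the permutation, so every ascent of the image lies inside some $w_l$.
An ascent in $w_l$ has bottom at most $\tau_l$ and top at least $\tau_l$, and the first one has top $\tau_l$.
Hence the records are the pivots.
Also, no ascent top is smaller than the bottom of a later ascent, so the image avoids 12--34.

Conversely, write a 12--34-avoider as $v_0\tau_1v_1\cdots\tau_cv_c$, where the $\tau_l$ are its records.
The word $v_0$ is decreasing.
For $l\ge1$, call a letter of $v_l$ \emph{low} or \emph{high} according as it is smaller or larger than $\tau_l$.
Two adjacent low letters form a descent, since $v_l$ contains no record.
Two adjacent high letters form a descent, since otherwise they complete a 12--34 with the ascent ending at $\tau_l$.
So $v_l$ factorises uniquely into decreasing words as $H_1L_2H_2\cdots L_dH_dL$, where the $H_i$ are high, the $L_i$ and $L$ are low, and only $H_1$ and $L$ may be empty.
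For $l=0$ put $L=v_0$.

If $l<c$, then $L$ ends with a letter smaller than $\tau_{l+1}$.
Take the letters of $L$ above $\tau_{l+1}$ as $I_{l+1}$, and the others as the set $E_1$ of the next component.
If $l=c$, take all of $L$ as $I_{c+1}$.
The other sets of the $l$th component are $M_1=\{\tau_l\}\cup H_1$, and $E_i=L_i$ and $M_i=H_i$ for $i\ge2$.
This recovers the unique preimage.
\end{proof}

\subsection{Enumerating 12--34-avoiding permutations}

Let $F(z,v)$ be the exponential generating function of 12--34-avoiders, with $v$ marking records.
By Proposition~\ref{propBij} it also counts \thttf{} NL posets by pivots.

\begin{prop}\label{propGF}
We have $F(z,v)=\exp\big(z+vS(z)\big)$, where, with $w=\sqrt{4e^{-z}-1}$,
\begin{equation}\label{eqS}
S(z)\;=\;\int_0^z\frac{(e^t-1)\,e^{z-t}}{1-(e^t-1)(e^{z-t}-1)}\,dt\;=\;\frac{\pi-3\arctan w}{w}-\frac z2 .
\end{equation}
\end{prop}

\begin{proof}
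Let $s$ mark the labels below the pivot of a component, and $t$ those above it.
The generating function of components, exponential in both variables, is $(e^s-1)e^t/\big(1-(e^s-1)(e^t-1)\big)$.
(This denominator is familiar from poly-Bernoulli numbers; see~\cite{BH}.)
Since
\[
\int_0^z\frac{t^i(z-t)^j}{i!\,j!}\,dt=\frac{z^{i+j+1}}{(i+j+1)!},
\]
the integral in~\eqref{eqS} counts components by size.
The exponential formula then gives $F$.

To evaluate the integral, take $0<z<\log4$.
The integrand equals $(1-e^{-t})/(e^{-t}+e^{t-z}-1)$.
Averaging this with its image under $t\mapsto z-t$ gives
\[
S(z)+\frac z2\;=\;\frac12\int_0^z\frac{dt}{e^{-t}+e^{t-z}-1}.
\]
Put $e^{z/2}=2\cos\vartheta$ with $0<\vartheta<\pi/3$, so that $w=\tan\vartheta$, and substitute $s=e^{t-z/2}$.
The right side becomes
\[
\int_{1/(2\cos\vartheta)}^{2\cos\vartheta}\frac{\cos\vartheta\,ds}{s^2-2s\cos\vartheta+1}
\;=\;\cot\vartheta\,\Big[\arctan\frac{s-\cos\vartheta}{\sin\vartheta}\Big]_{1/(2\cos\vartheta)}^{2\cos\vartheta}
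\;=\;(\pi-3\vartheta)\cot\vartheta. \qedhere
\]
\end{proof}

The saddle-point method (see~\cite[Chapter~VIII]{FS}) now settles the conjectures.

\begin{thm}\label{thmA}
Let $\kappa=\pi/(2\sqrt{\log4})$.
The number of permutations of $[n]$ avoiding \textup{12--34}, and of \thttf{} naturally labelled posets on $[n]$, is
\[
a_n\;=\;A\cdot(\log4)^{-n}\cdot\mu^{n^{1/3}}\cdot n^{-5/6}\cdot n!\;\big(1+O(n^{-1/3})\big),
\]
where
\[
A=\frac{2\kappa^{1/3}}{e^3\sqrt{3\pi}}\approx0.03571,\qquad \mu=\exp\big(3\kappa^{2/3}\big)\approx37.927 .
\]
If $R_n$ is the number of records of a uniformly random avoider and $m_n=\kappa^{2/3}n^{1/3}$, then $(R_n-2m_n)/\sqrt{4m_n/3}$ converges in distribution to a standard normal variable.
\end{thm}

\begin{proof}
Let $\rho=\log4$.
For $|z|\le\rho$ and $0\le s\le1$,
\[
\big|(e^{sz}-1)(e^{(1-s)z}-1)\big|\;\le\;(e^{s|z|}-1)(e^{(1-s)|z|}-1)\;\le\;(e^{|z|/2}-1)^2\;\le\;1,
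\]
with equality throughout only if $s=1/2$ and $z=\rho$.
So the integral in~\eqref{eqS} shows that $S$ is analytic in $|z|<\rho$, and bounded there outside any neighbourhood of $\rho$.
For $z=\rho e^{-\xi}$ with $\xi$ small and $\operatorname{Re}\xi>0$, we have $w^2=\rho\xi(1+O(\xi))$.
Hence, uniformly for $v\in[1/2,2]$,
\[
F(\rho e^{-\xi},v)\;=\;4\,(2e^3)^{-v}\exp\big(2v\kappa\,\xi^{-1/2}\big)\big(1+O(|\xi|^{1/2})\big).
\]
Let $\Lambda=v^{2/3}m_n$ and $r=\Lambda/n$, and put $\xi=r(1+iy)$.
Cauchy's formula gives
\[
\rho^n[z^n]F(z,v)=\frac r{2\pi}\int_{-\pi/r}^{\pi/r}F(\rho e^{-\xi},v)\,e^{n\xi}\,dy ,
\]
and
\[
2v\kappa\,\xi^{-1/2}+n\xi\;=\;\Lambda\big(2(1+iy)^{-1/2}+1+iy\big)\;=\;\Lambda\big(3-\tfrac34y^2+\tfrac58iy^3+O(y^4)\big).
\]
Since $\operatorname{Re}(1+iy)^{-1/2}\le(1+y^2)^{-1/4}$, the integrand is $O(\exp(3\Lambda-c\Lambda^{1/5}))$ for $|y|>\Lambda^{-2/5}$, for some $c>0$.
In the remaining range the cubic term is odd, so it contributes a relative error of only $O(1/\Lambda)$.
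Therefore
\[
\rho^n[z^n]F(z,v)\;=\;4\,(2e^3)^{-v}\,\frac{(v\kappa)^{1/3}}{\sqrt{3\pi}}\,n^{-5/6}\,e^{3\Lambda}\big(1+O(n^{-1/3})\big).
\]
The case $v=1$ is the formula for $a_n$.
Taking $v=\exp(s/\sqrt{m_n})$ shows that the moment generating function of $(R_n-2m_n)/\sqrt{m_n}$ tends to $\exp(2s^2/3)$ for each real $s$, which gives the limit law.
\end{proof}

The numerical estimates in~\cite{BCK} were $A\approx0.032$, $\mu\approx37.9$ and $\beta\approx-0.82$.
So the conjectured form is correct, while the estimates for $A$ and $\beta$ need a small adjustment.

\section{\texorpdfstring{\ttf}{(2+2)-free} naturally labelled posets}\label{sec3}

In this section chains of any length are allowed.
We first encode the posets as walks, and then bound the total weight of the walks from above and from below to obtain the following result.

\begin{thm}\label{thmB}
There is a constant $C$ such that, for large $n$,
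\[
b_n=\frac{n!^2}{\pi^{2n}}\exp\big(c_1n^{1/2}-c_2n^{1/4}+\varepsilon_n\big)\qquad\text{with}\qquad-(\log n)^C\le\varepsilon_n\le C\log n,
\]
where $c_1=2\,\Gamma(1/4)/\Gamma(3/4)\approx5.917$ and $c_2=\pi^{1/4}\,\Gamma(1/8)/\Gamma(5/8)\approx6.992$.
\end{thm}

\subsection{Weighted walks}

A \emph{walk} visits points $(X_j,Y_j)$ with positive integer coordinates at times $j=1,\dots,n$, with $Y_1=X_n=1$.
Its steps are of two kinds.
\begin{itemize}\itemsep0pt
\item A \emph{flat step} goes from $(X,Y)$ to $(X-1,Y+1)$ and has weight $XY$.
\item A \emph{rise} of height $\nu\ge1$ is specified by positive integers $k_1,\dots,k_\nu$ with sum $K$ and $\ell_1,\dots,\ell_\nu$ with sum $L$.
It goes from $(X,Y)$ to $(X-1+K,\,Y+1-L)$ and has weight $X\ell_1/\prod_ik_i!\,\ell_i!$.
\end{itemize}
For a flat step we put $\nu=K=L=0$.
The weight of a walk is the product of the weights of its steps, divided by $X_1!\,(Y_n-1)!$.

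\begin{prop}\label{propWalks}
The total weight of all walks is $b_n$.
\end{prop}

\begin{proof}
Interval orders on $[n]$ are in bijection with composition matrices~\cite{CDK,DJK}.
These are pairs of surjections $f,g:[n]\to[m]$, for some $m$, with $f\le g$; the order is given by $i\prec j$ if and only if $g(i)<f(j)$.
Let $N_j=\min_{i\ge j}g(i)$.
The NL interval orders correspond to the pairs of surjections with $f(j)\le N_j$ for all $j$, and for these $1=N_1\le\dots\le N_n=m$.

Fix such a sequence $N$ and the fibre sizes $r_i=|f^{-1}(i)|$ and $s_i=|g^{-1}(i)|$.
Put
\[
X_j=r_1+\dots+r_{N_j}-j+1,\qquad Y_j=j-(s_1+\dots+s_{N_j-1}).
\]
Give the value $i$ a supply of $r_i$ distinguishable slots, and choose slots for $f(1),\dots,f(n)$ in turn.
There are $X_j$ choices for $f(j)$.
So the number of maps $f$ is $\prod X_j/\prod r_i!$ if all $X_j$ are positive, and zero otherwise.

The conditions on $g$ are that $g(j)\ge N_j$, with equality whenever $N_{j+1}>N_j$.
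Choose slots for $g(n),\dots,g(1)$ in turn.
There are $s_{N_j}$ choices for $g(j)$ if $N_{j+1}>N_j$, and $Y_j$ choices otherwise.
The product is divided by $\prod s_i!$, and there is no such $g$ unless all $Y_j$ are positive.

Let step $j$ have height $N_{j+1}-N_j$, with $k_i=r_{N_j+i}$ and $\ell_i=s_{N_j+i-1}$.
As $r_1=X_1$ and $s_m=Y_n$, this is a bijection from the data $(N,r,s)$ with all $X_j,Y_j>0$ to walks.
The number of pairs $(f,g)$ is the weight of the walk.
\end{proof}

Both bounds use the same change of weights.
Given positive numbers $x_1>\dots>x_{n-1}$ and $y_1<\dots<y_{n-1}$, let
\[
\delta_j=\log\frac{x_{j-1}}{x_j},\quad \epsilon_j=\log\frac{y_j}{y_{j-1}},\quad
\gamma_j=\frac1{e^2x_j\delta_j\,y_j\epsilon_j},\quad \varrho_j=(e^{x_j}-1)(e^{y_j}-1),
\]
and let $\Pi_j=x_{j-1}^{X_j}\,y_{j-1}^{-Y_j}$.
The \emph{tilted weight} of step $j\ge2$ is its weight multiplied by $\Pi_{j+1}/\Pi_j$; these factors telescope along a walk.
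Since $\Pi_{j+1}/\Pi_j=e^{-\delta_jX-\epsilon_jY}x_j^{K-1}y_j^{L-1}$, the tilted weight of a step from $(X,Y)$ is
\begin{equation}\label{eqTilt}
\gamma_j\,\psi(\delta_jX)\,\psi(\epsilon_jY)\times
\begin{cases}1&\text{for a flat step},\\[2pt]
\dfrac1Y\,\dfrac{y_j}{1-e^{-y_j}}\,\varrho_j^{\,\nu}\;\PP_j(k,\ell)&\text{for a rise.}\end{cases}
\end{equation}
Here $\psi(t)=te^{1-t}\le1$, and $\PP_j$ makes the $k_i$ and $\ell_i$ independent, with the following laws.
Each $k_i$ is a Poisson$(x_j)$ variable conditioned to be positive, so it has mean $x_j/(1-e^{-x_j})$.
The same holds for $\ell_2,\dots,\ell_\nu$ with parameter $y_j$, while $\ell_1-1$ is Poisson$(y_j)$.

The parameters are taken from the following functions of $t\in[\frac12,n-\frac12]$:
\[
x=-2\log\sin\frac{\pi t}{2n},\quad y=-2\log\cos\frac{\pi t}{2n},\quad
p=\Big(\frac n\pi\sin\frac{\pi t}n\Big)^{-1/2},\quad \bX=-\frac x{x'},\quad \bY=\frac y{y'} .
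\]
Direct calculation gives
\begin{gather}
(e^x-1)(e^y-1)=1,\qquad x'y'=-\frac{\pi^2}{n^2},\qquad (\log y')'=p^2,\qquad \big(\log(e^y-1)\big)'=2p^2,\label{eqId1}\\
\bX'=p^2\bX-1,\qquad \bY'=1-p^2\bY,\qquad 2p^2\bX=\frac{x}{1-e^{-x}},\qquad 2p^2\bY=\frac{y}{1-e^{-y}}.\label{eqId2}
\end{gather}
Note that $p^{-2}$ is within a constant factor of $\min(t,n-t)$, and that $p^2\bX$ and $p^2\bY$ lie between $1/2$ and $O(\log n)$.
It follows from~\eqref{eqId2} that the logarithms of $p$, $\bX$ and $\bY$ have first derivatives $O(p^2)$ and second derivatives $O(p^4)$.
We use this without further comment.

Write $p_j$, $\bX_j$, $\bY_j$ for the values at $t=j$, omitting the subscript when it is clear.
We have $\sum_jp_j^2=O(\log n)$.
For $0<s<2$, comparison with an integral gives
\[
\sum_{j=1}^{n-1}p_j^s=\Big(\frac n\pi\Big)^{1-s/2}\int_0^\pi(\sin t)^{-s/2}\,dt+O(1).
\]
Evaluating the beta integrals,
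\begin{equation}\label{eqSigma}
\Sigma:=\sum_{j=1}^{n-1}\big(2p_j-p_j^{3/2}\big)\;=\;c_1n^{1/2}-c_2n^{1/4}+O(1).
\end{equation}

\subsection{The upper bound}

We bound the weights inductively with an explicit test function, a strategy used for a different recurrence by Elvey Price, Fang and Wallner~\cite{EPFW}.

Let $\sigma=1/(2p)$, and take $x_j=x(j+\sigma(j))$ and $y_j=y(j-\sigma(j))$.
On $[1,n-1]$ we have $\sigma(t)\le\frac12\min(t,n-t)$, $|\sigma'|\le p/4<1/2$ and $\sigma''=O(p^3)$.
So these sequences are well defined and monotone, and
\[
\delta_j=\int_{j-1}^j\frac{1+\sigma'(t)}{\bX(t+\sigma(t))}\,dt,\qquad
\epsilon_j=\int_{j-1}^j\frac{1-\sigma'(t)}{\bY(t-\sigma(t))}\,dt .
\]
Hence $\delta_j\bX$ and $\epsilon_j\bY$ are both $1+O(p)$, and by~\eqref{eqId2},
\begin{equation}\label{eqRatio}
\delta_{j+1}/\delta_j=1-p^2+1/\bX+O(p^3),\qquad \epsilon_{j+1}/\epsilon_j=1+p^2-1/\bY+O(p^3).
\end{equation}
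Let $\iota=\int_{j-\sigma}^{j+\sigma}p(t)^2\,dt=p+O(p^2)$.
By~\eqref{eqId1} we have $\varrho_j=e^{-2\iota}$ and $x_j\delta_jy_j\epsilon_j=(\pi/n)^2e^{-\iota+O(p^2)}$.
Thus
\begin{equation}\label{eqGamma}
\gamma_j=\Big(\frac n{\pi e}\Big)^2e^{p+O(p^2)},\qquad
q_j:=\epsilon_j\,\frac{y_j}{1-e^{-y_j}}\,\frac{\varrho_j}{1-\varrho_j}=p+O(p^2).
\end{equation}
By~\eqref{eqTilt}, the steps from $(X,Y)$ at time $j$, including any that leave the positive quadrant, have total tilted weight $\gamma_je^{q_j}M$, where
\[
M=\psi(\delta_jX)\,\psi(\epsilon_jY+q_j)\le1 .
\]
Normalising these weights defines a random step, which is a rise with probability $q_j/(\epsilon_jY+q_j)$.
Let $(X',Y')$ be its endpoint.
Our test function, defined on all of $\mathbb Z^2$, is
\[
H_j(X,Y)=G_{p_j}\big(z_j(X,Y)\big)+C_0\,p_j^{1/2},
\]
where $C_0$ is a constant and
\[
z_j(X,Y)=\frac{\delta_jX-\epsilon_jY-p_j}{2p_j^{3/4}},\qquad
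G_p(z)=\Big(1+p^{1/4}\big(z-\tfrac16z^3\big)\Big)e^{-z^2/2}.
\]
For small $p$, the function $G_p$ is negative only where $z>p^{-1/12}$, and there it is smaller in modulus than any fixed power of $p$.
So $\frac12C_0p^{1/2}\le H_j=O(1)$ when $p$ is small.

\begin{lem}\label{lemStep}
There is a choice of $C_0>0$ such that, whenever $p=p_j$ is below a suitable constant and $X,Y\ge1$,
\[
M\,\EE H_{j+1}(X',Y')\;\le\;\big(1-p^{3/2}+O(p^2)\big)H_j(X,Y).
\]
\end{lem}

\begin{proof}
Let $\alpha=\delta_jX-1$, $\beta=\epsilon_jY+q_j-1$ and $r=(\alpha^2+\beta^2)^{1/2}$.
Write $z=z_j(X,Y)$, so that $(\alpha-\beta)/2=p^{3/4}z+O(p^2)$.
By~\eqref{eqRatio},
\begin{equation}\label{eqDelta}
\Delta:=z_{j+1}(X',Y')-z\;=\;-p^{5/4}+O\big(p^{5/4}(r+p)\big)+J,
\end{equation}
where the error term is not random and $J=\frac12p_{j+1}^{-3/4}(\delta_{j+1}K+\epsilon_{j+1}L)$.

Condition on the step being a rise.
Its height is geometric, with $\EE\nu^m=m!\,(2p)^{-m}(1+O(p))$ for fixed $m$.
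The pairs $(k_i,\ell_i)$ make independent contributions to $J$, with $m$th moments $O(p^{5m/4})$.
By~\eqref{eqId2}, all but the first have mean $2p^{5/4}(1+O(p))$.
So the conditional moments are $\EE J^m=m!\,p^{m/4}(1+O(p))$ for $m\le4$.

Near $r=0$ we have $M\le1-r^2/2+C_1r^3$ for some constant $C_1$.
Fix $r_0<1/2$ so small that on $[0,r_0]$ this bound holds, is decreasing in $r$, and is at most $1-r^2/3$.

\emph{Case $r>r_0$.}
Here $M\le1-c$ for a constant $c>0$, and $M(1+r)=O(1)$.
Also, $M$ times the probability of a rise is at most $eq_j=O(p)$.
By~\eqref{eqDelta}, a flat step changes the value of the test function by $O(p^{5/4}(1+r))$.
So $M\,\EE H_{j+1}\le(1-c)H_j+O(p)\le(1-c/2)H_j$ for small $p$.

\emph{Case $r\le r_0$.}
A rise has probability $p(1+O(r+p))$, so
\begin{align*}
\EE\Delta&=O\big(p^{5/4}(r+p)\big),& \EE\Delta^2&=2p^{3/2}\big(1+O(r+p)\big),\\
\EE\Delta^3&=6p^{7/4}\big(1+O(r+p)\big),& \EE\Delta^4&=O(p^2).
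\end{align*}
The first four derivatives of $G_p$ are bounded, and $G_{p_{j+1}}-G_p=O(p^2)$.
Differentiation shows that $G_p''+p^{1/4}G_p'''=(z^2-1)G_p+O(p^{1/2})$, uniformly in $z$.
Taylor's theorem therefore gives
\[
\EE\, G_{p_{j+1}}(z+\Delta)=\big(1+p^{3/2}(z^2-1)\big)G_p(z)+O(p^2+p^{5/4}r).
\]
Since $r\ge|\alpha-\beta|/\sqrt2$, we have $M\le1-p^{3/2}z^2+O(p^2(1+|z|^3))$.
We now multiply these two estimates.
The Gaussian factor in $G_p$ absorbs all powers of $z$, the negative values of $G_p$ are negligible, and $p^{5/4}r\le p^2+p^{1/2}r^2$.
So
\[
M\,\EE\, G_{p_{j+1}}(z+\Delta)\le(1-p^{3/2})\,G_p(z)+C_2\,(p^2+p^{1/2}r^2),
\]
where $C_2$ does not depend on $C_0$.
Take $C_0=6C_2$.
As $Mp_{j+1}^{1/2}\le p^{1/2}(1-r^2/3+O(p^2))$, we obtain
\[
M\,\EE H_{j+1}\le(1-p^{3/2})H_j+\big(C_3\,p^2-C_2\,p^{1/2}r^2\big)
\]
for a constant $C_3$.
If the last bracket is positive, then $r=O(p^{3/4})$.
In that case $z=O(1)$, so $H_j$ is bounded away from zero and the bracket is $O(p^2)H_j$.
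\end{proof}

\begin{prop}\label{propUpper}
We have $b_n\le n^{O(1)}\,n!^2\,\pi^{-2n}e^{\Sigma}$.
\end{prop}

\begin{proof}
Lemma~\ref{lemStep} applies at all but $O(1)$ times, which lie at the two ends.
At those times we use $M\le1$, and at the boundary of the range of the lemma $H_j$ is bounded above and below by positive constants.
So, from any point at time $2$, the total tilted weight of steps $2,\dots,n-1$ is at most
\[
O(1)\prod_{j=2}^{n-1}\gamma_j\exp\big(q_j-p_j^{3/2}+O(p_j^2)\big)\;=\;n^{O(1)}\,n!^2\,\pi^{-2n}e^\Sigma ,
\]
by~\eqref{eqGamma} and Stirling's formula.
It remains to account for the two ends.
The weight of the first step times $\Pi_2/X_1!$, summed over $X_1$ and over the step, is at most
\[
e^{x_1}y_1^{-2}\Big(1+\frac{y_1}{1-e^{-y_1}}\,\frac{\varrho_1}{1-\varrho_1}\Big)=n^{O(1)}.
\]
Finally, $1/\big(\Pi_n(Y_n-1)!\big)\le y_{n-1}e^{y_{n-1}}/x_{n-1}=n^{O(1)}$.
\end{proof}

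\subsection{The lower bound}

We first choose the heights of the steps, and then the numbers $k_i$ and $\ell_i$.
Write $\tO(f)$ for $O(f\log^Cn)$ with $C$ an absolute constant.
Let $n_0=\lceil\log^Rn\rceil$ and $n_1=n-n_0$, where the constant $R$ is chosen last.
No exponent hidden in $\tO$ depends on $R$, so we may assume that each quantity $\tO(p^{1/4})$ that arises is $o(1)$ on $[n_0,n_1]$.

Divide $[n_0,n_1]$ dyadically from both ends into $O(\log n)$ \emph{blocks}.
On each block $p$ varies by a bounded factor, and there are $O(p^{-2})$ steps.
Say that a sequence $(h_j)$ has \emph{order} $s$ if $h_j=\tO(p^s)$ and $h_{j+1}-h_j=\tO(p^{s+2})$.
Orders add under multiplication.

A \emph{profile} is a sequence of heights $\nu_j\ge0$ for $n_0\le j<n_1$.
Given a profile, define
\[
\theta_{n_0}=0,\qquad \theta_{j+1}-\theta_j=\Delta_j=2\nu_j-1,\qquad u_j=p_j^{5/4}\theta_j,
\]
and
\[
\Omega=\exp\Big(-\sum_jp_j^{3/2}u_j^2\Big)\prod_{j:\,\nu_j>0}2p_j^2\exp\big(p_j^{3/4}u_j\big).
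\]

\begin{lem}\label{lemProfile}
There is a set $\mathcal G$ of profiles with $\sum_{\mathcal G}\Omega\ge\exp(\Sigma-\tO(n_0))$, each of which satisfies the following conditions.
\begin{enumerate}\itemsep0pt
\item[\textup{(a)}] $|u_j|\le\log^2n$ for all $j$.
\item[\textup{(b)}] Each block contains $\tO(1/p)$ rises.
\item[\textup{(c)}] If $(h_j)$ has order $s$, then the sums of $h_ju_j$ and of $h_ju_j^3$ over any interval within a block are $\tO(p^{s-7/4})$.
\end{enumerate}
\end{lem}

\begin{proof}
We generate a random profile with law $\QQ$, stopping if (a) fails.
At time $j$, put $\xi=p^{1/4}u_j=o(1)$ and $\eta_j=p(1+\xi)$.
Choose $\nu_j=0$ with probability $1/Z_j$, and $\nu_j=\nu\ge1$ with probability $2p^2e^{-2\eta_j\nu}/Z_j$.
The normalising constant is $Z_j=1+p/(1+\xi)+O(p^2)$.
Writing $\EE_j$ for expectation given the past, for fixed $m\ge1$ we have
\begin{equation}\label{eqMoments}
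\EE_j(2\nu_j)^m=m!\,p^{1-m}(1+\xi)^{-m-1}(1+O(p)).
\end{equation}
Also, $u_{j+1}-u_j=p_{j+1}^{5/4}\Delta_j+O(p^2|u_j|)$.

Since $p^{5/4}=o(\eta_j)$, the geometric tail of $\nu_j$ allows us to expand the exponential and obtain
\[
\EE_j\,e^{\pm(u_{j+1}-u_j)}=1\mp(2+o(1))\,p^{3/2}u_j+O(p^{3/2}).
\]
Thus $\EE_j\cosh u_{j+1}\le\cosh u_j+O(1)$.
The final value of $\cosh u$ therefore has expectation $O(n)$, and (a) holds with probability $1-o(1)$.
Each step is a rise with probability $O(p)$, so (b) holds with probability $1-o(1)$ by Markov's inequality.

Let $P(u)$ be $u$ or $u^3$.
By~\eqref{eqMoments}, the increment $P(u_{j+1})-P(u_j)$ has conditional mean
\[
p^{3/2}\big(P''(u_j)-2u_jP'(u_j)\big)+\tO(p^{7/4})
\]
and conditional variance $\tO(p^{3/2})$.
The two values of $P''-2uP'$ are $-2u$ and $6u-6u^3$.
Apply Doob's maximal inequality in each block to the centred increments.
With probability $1-o(1)$, the sums of $p^{3/2}u_j$ and of $p^{3/2}u_j^3$ over every interval within a block are then $\tO(p^{-1/4})$.
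Summation by parts gives (c).
In particular, sums of $h_ju_j$ or $h_ju_j^3$ over all $j$ are $\tO(1)$ when $(h_j)$ has order $7/4$.

Next let $T_j=\mathbf 1_{\nu_j>0}\,p^{3/4}u_j-\frac12p^{5/2}\Delta_j^2$.
It has conditional mean $-p^{3/2}+4p^{7/4}u_j+\tO(p^2)$ and conditional variance $\tO(p^2)$.
So, by (c) and Chebyshev's inequality, with probability $1-o(1)$,
\begin{equation}\label{eqT}
\sum_jT_j=-\sum_jp_j^{3/2}+\tO(1).
\end{equation}

Let $\mathcal G$ be the set of profiles satisfying (a), (b), (c) and~\eqref{eqT}, so that $\QQ(\mathcal G)\ge1/2$.
For a profile in $\mathcal G$,
\[
\log\frac\Omega\QQ=\sum_j\Big(\log Z_j+\eta_j+\eta_j\Delta_j-p^{3/2}u_j^2+\mathbf 1_{\nu_j>0}\,p^{3/4}u_j\Big).
\]
Here $\log Z_j+\eta_j=2p+p^{3/2}u_j^2-p^{7/4}u_j^3+\tO(p^2)$, and
\[
\eta_j\Delta_j=p\,(\theta_{j+1}-\theta_j)+\tfrac12p^{5/2}(\theta_{j+1}^2-\theta_j^2)-\tfrac12p^{5/2}\Delta_j^2 .
\]
We sum the first two terms on the right by parts.
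The first gives a boundary term $\tO(n_0)$ and a sum of $h_ju_j$ with $h_j=(p_{j-1}-p_j)p_j^{-5/4}$, which has order $7/4$.
The second gives $\tO(1)$ by (a).
Hence, by (c) and~\eqref{eqT},
\[
\log(\Omega/\QQ)=\sum_j(2p_j+T_j)+\tO(n_0)=\Sigma+\tO(n_0).
\]
Summing over $\mathcal G$ completes the proof.
\end{proof}

We also need a standard local estimate, proved by Cram\'er's change of measure.

\begin{lem}\label{lemLocal}
Fix $c>0$.
Let $S$ be a sum of $O(n)$ independent variables of the types occurring in $\PP_j$, with parameters $O(\log n)$, at least $cn$ of the parameters lying in $[c,1/c]$.
If $s$ is an integer with $s-\EE S=\tO(\sqrt n)$, then $\PP(S=s)\ge\exp(-\tO(1))$.
\end{lem}

\begin{proof}
Let $\Lambda(t)=\log\EE e^{t(S-s)}$.
Tilting by $e^{tS}$ multiplies every parameter by $e^t$.
So, for $|t|\le1$, the tilted variance $\Lambda''(t)$ lies between a positive multiple of $n$ and $O(n\log n)$.
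Hence $\Lambda'(t)=0$ for some $t=\tO(n^{-1/2})$, and $\Lambda(t)=\tO(1)$ there.

Under the tilted law $\PP^t$, the characteristic function of $S-s$ at $\xi\in[-\pi,\pi]$ has modulus at most $e^{-c'n\xi^2}$ for some $c'>0$.
For $|\xi|\le n^{-2/5}$ it equals $(1+o(1))\,e^{-\Lambda''(t)\xi^2/2}$.
Fourier inversion gives $\PP^t(S=s)\sim(2\pi\Lambda''(t))^{-1/2}$.
Finally, $\PP(S=s)=e^{\Lambda(t)}\,\PP^t(S=s)$.
\end{proof}

\begin{prop}\label{propLower}
We have $b_n\ge n!^2\,\pi^{-2n}\exp(\Sigma-\tO(n_0))$.
\end{prop}

\begin{proof}
This time take $x_j=x(j)$ and $y_j=y(j)$.
Then $\varrho_j=1$, while $\delta_j\bX$, $\epsilon_j\bY$ and $\gamma_j(\pi e/n)^2$ are all $1+O(p^2)$.
Fix a profile in $\mathcal G$.
Start at $(\lceil\bX_{n_0}\rceil,\lceil\bY_{n_0}\rceil)$ at time $n_0$, and choose the data of the rises independently according to the laws $\PP_j$.
Let $\mathcal E$ be an event on which all $X_j$ and $Y_j$ are positive.
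By~\eqref{eqTilt} and~\eqref{eqId2}, the corresponding sequences of steps from time $n_0$ to time $n_1$ have total tilted weight
\begin{equation}\label{eqMiddle}
\prod_j\gamma_j\cdot\prod_{\nu_j>0}2p_j^2\cdot
\EE\Big[\mathbf 1_{\mathcal E}\prod_j\psi(\delta_jX_j)\,\psi(\epsilon_jY_j)\prod_{\nu_j>0}\frac{\bY_j}{Y_j}\Big].
\end{equation}

\emph{Fluctuations.}
Let $\lambda=p^2\bX$ and $\lambda^*=p^2\bY$, and define $U_j$ and $V_j$ by
\[
X_j=\bX_j+\lambda_j\theta_j+U_j,\qquad Y_j=\bY_j-\lambda^*_j\theta_j+V_j .
\]
Let $K_j$ and $L_j$ be the values of $K$ and $L$ at step $j$.
By~\eqref{eqId2},
\begin{align*}
U_{j+1}-U_j&=(K_j-2\lambda_j\nu_j)-(\lambda_{j+1}-\lambda_j)\theta_{j+1}+\tO(p^2),\\
V_{j+1}-V_j&=-(L_j-2\lambda^*_j\nu_j)+(\lambda^*_{j+1}-\lambda^*_j)\theta_{j+1}+\tO(p^2),
\end{align*}
with non-random error terms.
Moreover, $\EE K_j=2\lambda_j\nu_j$ and $|\EE L_j-2\lambda_j^*\nu_j|\le\mathbf 1_{\nu_j>0}$.
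So, for $W=U$ and for $W=V$,
\begin{equation}\label{eqW}
W_{j+1}-W_j=\omega_j+h_{j+1}u_{j+1}+e_j .
\end{equation}
Here $\omega_j$ is $K_j-\EE K_j$ or $\EE L_j-L_j$, and $(h_j)$ has order $3/4$.
The $e_j$ are non-random, and by (b) their absolute values sum to $\tO(1/p)$ over each block.
By (c), the sum of the $h_ju_j$ over an interval within a block is also $\tO(1/p)$.
In particular, $\EE W_{n_1}=\tO(\sqrt n)$.

By (a), a block involves $O(p^{-2})$ of the variables $k_i$ and $\ell_i$, and the times in $[n/3,2n/3]$ involve at least $n/7$ of each kind.
Apply Lemma~\ref{lemLocal} to the independent sums $\sum K_j$ and $\sum L_j$.
It shows that $|U_{n_1}|,|V_{n_1}|\le1$ with probability at least $\exp(-\log^{C_4}n)$, for some constant $C_4\ge1$.

Put $g_j=p_j^{3/4}/\bX_j$ when $W=U$, and $g_j=p_j^{3/4}/\bY_j$ when $W=V$.
Then $g$ has order $11/4$ and $1/g$ has order $-11/4$.
Let $\Theta_j$ be the sum of $g_iu_i$ over the $i\le j$ in the block of $j$.
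This is non-random, and it is $\tO(p)$ by (c).

Each $k_i$ and $\ell_i$, once centred, has log-moment generating function $O(t^2\log n)$ for $|t|\le1$.
So Chernoff's bound and a union bound show that, outside an event of probability $\frac12\exp(-\log^{C_4}n)$,
\begin{equation}\label{eqNoise}
\sum\omega_j=\tO(1/p)\qquad\text{and}\qquad\sum\Theta_j\omega_j=\tO(1)
\end{equation}
over every interval within a block.
Let $\mathcal E$ be the event that~\eqref{eqNoise} holds and $|U_{n_1}|,|V_{n_1}|\le1$.
Then $\PP(\mathcal E)\ge\exp(-\tO(1))$.
On $\mathcal E$, summing~\eqref{eqW} from the nearer end of $[n_0,n_1]$ gives $U_j,V_j=\tO(1/p_j)$.
Therefore
\begin{equation}\label{eqXY}
\frac{X_j}{\bX_j}=1+p^{3/4}u_j+\frac{U_j}{\bX_j},\qquad \frac{Y_j}{\bY_j}=1-p^{3/4}u_j+\frac{V_j}{\bY_j},
\end{equation}
where the last terms are $\tO(p)$.
In particular, all $X_j$ and $Y_j$ are positive.

\emph{The weight on $\mathcal E$.}
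By~\eqref{eqXY}, $\log(\bY_j/Y_j)=p^{3/4}u_j+\tO(p)$, and by (b) these errors sum to $\tO(1)$ over the rises.
Likewise,
\[
\log\big(\psi(\delta_jX_j)\,\psi(\epsilon_jY_j)\big)=-p^{3/2}u_j^2-\frac{p^{3/4}u_jU_j}{\bX_j}+\frac{p^{3/4}u_jV_j}{\bY_j}+\tO(p^2).
\]
We claim that $\sum g_ju_jW_j=\tO(1)$ over each block.
Summation by parts turns this sum into a boundary term $\tO(1)$ minus $\sum\Theta_j(W_{j+1}-W_j)$.
We substitute~\eqref{eqW}.
The terms $\omega_j$ contribute $\tO(1)$ by~\eqref{eqNoise}, and the terms $e_j$ contribute $\tO(p\cdot p^{-1})$.
What remains is
\[
\sum\Theta_jh_{j+1}u_{j+1}=\frac12\sum\frac{h_{j+1}}{g_{j+1}}\Big(\Theta_{j+1}^2-\Theta_j^2-(g_{j+1}u_{j+1})^2\Big).
\]
As $h/g$ has order $-2$ and $\Theta_j^2=\tO(p^2)$, another summation by parts shows that this is $\tO(1)$, proving the claim.
Hence~\eqref{eqMiddle} is at least
\[
\Omega\,\exp(-\tO(1))\prod_j\gamma_j\;=\;\Omega\;n!^2\,\pi^{-2n}\exp(-\tO(n_0)).
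\]

\emph{Completing the walks.}
By~\eqref{eqId2} and~\eqref{eqXY}, both $Y_{n_0}$ and $X_{n_1}$ equal $(\frac12+o(1))n_0$, and both $X_{n_0}$ and $Y_{n_1}$ are $\tO(n_0)$.
Begin at $(n_0-1,1)$, take $n_0-2$ flat steps, and then take a rise of height one with $(k_1,\ell_1)=(X_{n_0},\,n_0-Y_{n_0})$.
This reaches $(X_{n_0},Y_{n_0})$ at time $n_0$.
At time $n_1$, take a rise of height one with $(k_1,\ell_1)=(n_0+1-X_{n_1},\,1)$, followed by flat steps.
This ends with $X_n=1$.

The added steps, the divisor $X_1!\,(Y_n-1)!$ and the factor $\Pi_{n_0}/\Pi_{n_1}$ change the logarithm of the weight by $\tO(n_0)$.
All the walks constructed are distinct.
Summing over $\mathcal G$ and applying Lemma~\ref{lemProfile} and Proposition~\ref{propWalks} gives the result.
\end{proof}

Since $n_0$ is bounded by a power of $\log n$, Theorem~\ref{thmB} follows from Propositions~\ref{propUpper} and~\ref{propLower} together with~\eqref{eqSigma}.

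\section{Discussion}\label{sec4}

Bevan, Cheon and Kitaev~\cite[Section~4]{BCK} place both of our classes in a hierarchy built around interval orders, with no formula given for either.
Proposition~\ref{propGF} and Theorem~\ref{thmA} supply the exact and asymptotic enumeration of the smaller class.
Theorem~\ref{thmB} determines the exponential and stretched exponential factors for the larger one.

At the top of that hierarchy are the labelled interval orders.
Brightwell and Keller~\cite{BK} proved that their number is asymptotic to a constant times $n!^2\sqrt n\,(6/\pi^2)^n$.
So, by Theorem~\ref{thmB}, a uniformly random interval order on $[n]$ is naturally labelled with probability
\[
6^{-n}\exp\big(c_1n^{1/2}-c_2n^{1/4}+O((\log n)^C)\big).
\]
Its expected number of linear extensions is $n!$ times this probability.

Unlike Theorem~\ref{thmA}, Theorem~\ref{thmB} is not an asymptotic equivalence.
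We leave the following questions open.
\begin{itemize}\itemsep0pt
\item Is $\varepsilon_n=O(\log n)$? If so, what is the power of $n$ in the asymptotics of $b_n$?
\item Does $b_n$ have a generating function as simple as that of the labelled interval orders?
\item How does the number of \ttf{} NL posets with no chain of $h$ elements grow, for fixed $h\ge4$?
\end{itemize}

{\footnotesize
\begin{thebibliography}{11}

\bibitem{BH}
B.~B\'enyi and P.~Hajnal.
Combinatorial properties of poly-Bernoulli relatives.
arXiv:1602.08684, 2016.

\bibitem{BCK}
D.~Bevan, G.-S.~Cheon and S.~Kitaev.
On naturally labelled posets and permutations avoiding 12--34.
arXiv:2311.08023, 2023.

\bibitem{BMCDK}
M.~Bousquet-M\'elou, A.~Claesson, M.~Dukes and S.~Kitaev.
$(2+2)$-free posets, ascent sequences and pattern avoiding permutations.
\emph{J. Combin. Theory Ser. A}, 117(7):884--909, 2010.

\bibitem{BK}
G.~Brightwell and M.~T.~Keller.
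Asymptotic enumeration of labelled interval orders.
arXiv:1111.6766, 2011.

\bibitem{CDK}
A.~Claesson, M.~Dukes and M.~Kubitzke.
Partition and composition matrices.
\emph{J. Combin. Theory Ser. A}, 118(5):1624--1637, 2011.

\bibitem{DJK}
M.~Dukes, V.~Jel\'inek and M.~Kubitzke.
Composition matrices, $(2+2)$-free posets and their specializations.
\emph{Electron. J. Combin.}, 18(1): Paper 44, 2011.

\bibitem{Elizalde}
S.~Elizalde.
Asymptotic enumeration of permutations avoiding generalized patterns.
\emph{Adv. in Appl. Math.}, 36(2):138--155, 2006.

\bibitem{EPFW}
A.~Elvey Price, W.~Fang and M.~Wallner.
Compacted binary trees admit a stretched exponential.
\emph{J. Combin. Theory Ser. A}, 177:105306, 2021.

\bibitem{FLN}
R.~Ferraz de Andrade, E.~Lundberg and B.~Nagle.
Asymptotics of the extremal excedance set statistic.
\emph{European J. Combin.}, 46:75--88, 2015.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick.
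\emph{Analytic Combinatorics}.
Cambridge University Press, 2009.

\bibitem{OEIS}
The OEIS Foundation Inc.
The On-Line Encyclopedia of Integer Sequences.
\url{https://oeis.org}.

\end{thebibliography}}

\end{document}
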